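\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath, amssymb, amsthm, mathtools}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\tr}{tr}

\title{Fourth Cumulants and the Optimal Classification of Tipping Points}
\author{Claude}
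\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine when, and how reliably, the character of a tipping point can be read from the fluctuations that precede it. Frank and Jacobs proposed a formula for the Landau quartic coefficient $a_4$ in terms of scale invariant two- and three-point functions. We show that these functions do not determine even the sign of $a_4$, and we prove a replacement.

The main result concerns a general noisy system in $\R^N$ near a pitchfork ($m=1$) or Hopf ($m=2$) point, observed through one unknown nonlinear sensor. If $k_{2,j}$ and $k_{4,j}$ are the empirical cumulants of consecutive blocks of the record, then
\[
\hat a_4=-\frac{\eta}{6}\,\frac{\sum_j k_{4,j}/k_{2,j}}{\sum_j k_{2,j}^3}
\quad\text{converges to $a_4$ when}\quad
\cJ=m(m+2)\,\eta^2\int\frac{dt}{\sigma(t)^3}\to\infty .
\]
Here $\eta$ is the noise intensity and $\sigma(t)$ the inverse coherence time, which may drift. The sign of $\hat a_4$ misclassifies the transition with limiting probability $\Phi(-|a_4|\sqrt{\cJ})$, where $\Phi$ is the normal distribution function. This is minimax optimal, including the constant, even among procedures that see the full state.

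For a parameter moving at speed $\eps$ we obtain the optimal warning time, of order $\eta\eps^{-3/2}$, and a speed limit. Apart from exponentially slow ramps, reliable classification before the transition is possible if and only if $\eps/\eta\to0$.
\end{abstract}

\section{Introduction}
Frank and Jacobs \cite{FJ} proposed to classify tipping points through temporal matrix scale invariance (tMSI), the property $C(kt,kt')=k^{-\alpha}C(t,t')$ of a two-time correlation kernel. For a $U(1)$-symmetric system with two scaling operators, whose Mellin spectra are Lorentzians of amplitudes $c_\alpha,c_\beta$ and widths $\sigma_\alpha,\sigma_\beta$, their one-loop calculation gives
\begin{equation}\label{eq:FJ}
a_4=\frac{c_\alpha^2}{\sigma_\alpha}+\frac{c_\beta^2}{\sigma_\beta}-\frac{4c_\alpha c_\beta}{\sigma_\alpha+\sigma_\beta}-g_{\alpha\alpha\beta}^2\,\Gamma(\sigma_\alpha,\sigma_\beta),
\end{equation}
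where $g_{\alpha\alpha\beta}$ is the amplitude of a three-point function. A positive $a_4$ means a continuous transition and a negative one means a jump. Their aim is to decide between the two from a time series, in advance, and without the equations of motion. They leave open both the effect of higher loops and the estimation of $g_{\alpha\alpha\beta}$.

The classical indicators of critical slowing down \cite{Scheffer,Kuehn} do not make this decision, because they measure the linearized dynamics. There is good evidence that it can be made. Lee and coworkers \cite{Lee1,Lee2} predicted the character of Hopf bifurcations in experiments by fitting an oscillator model to data taken before onset. The closest work is that of Sanders, Kuehn, Hilder and Bastiaansen \cite{SKHB}, who fit a cubic drift to simulations of the pitchfork normal form and the Swift--Hohenberg equation. They find that the conditions which favor classification also favor premature, noise-induced tipping. We are not aware of a theorem that gives the error probability of such a classification, allows for hidden variables and parameter drift, or shows that a procedure cannot be improved. This paper provides all three.

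Section 2 shows that no expression in two- and three-point functions, and in particular not \eqref{eq:FJ}, can equal $a_4$ in general. The formula must therefore be replaced. Section 3 sets up a class of stochastic systems with no assumption of symmetry, detailed balance or additive noise, and Section 4 proves the lemmas needed to analyze it.

The main result (Section 5) identifies $a_4$ as the limit of an explicit ratio of cumulants of one scalar signal, and gives the limiting probability that its sign is wrong. Section 6 proves that this probability is optimal and derives the warning time and the speed limit. The latter settles, for small noise, the competition between information and premature tipping observed in \cite{SKHB}. Section 7 gives two illustrations, and Section 8 discusses earlier methods and open problems.

\section{The Limits of Temporal Matrix Scale Invariance}
\subsection{Logarithmic time}
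If $U$ is a centered stationary process with covariance $F(t-t')$, then $t^{-\alpha/2}U(\ln t)$ has the kernel $(tt')^{-\alpha/2}F(\ln(t/t'))$. This is Lamperti's transformation \cite{Lamperti}. The kernel satisfies tMSI, and the Mellin multiplier of \cite{FJ} is the power spectrum of $U$. A Lorentzian of amplitude $c$ and width $\sigma$ corresponds to $F(t)=ce^{-\sigma|t|}$. Thus tMSI is second-order stationarity, read on a logarithmic clock. It places no constraint on the shape of the distribution of $U$.

\subsection{Equal kernels, opposite signs}
\begin{proposition}[Insufficiency of two- and three-point functions]\label{prop:nogo}
Fix positive $\alpha,\beta,c_\alpha,c_\beta,\sigma_\alpha,\sigma_\beta$, and a sign. There is a $U(1)$-invariant pair of independent planar processes $O_\alpha,O_\beta$ with the following properties.
\begin{enumerate}
\item Their kernels satisfy tMSI of orders $\alpha,\beta$, with Lorentzian multipliers of the given amplitudes and widths.
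\item All their three-point functions vanish.
\item The order parameter $t^{\alpha/2}O_\alpha(t)$ is a reversible Markov process in $\ln t$, with density proportional to $e^{-\mathcal F}$. The quartic coefficient of the Landau function $\mathcal F$ has the given sign.
\end{enumerate}
\end{proposition}
\begin{proof}
For any real $r$, let $\mathcal F(z)=r|bz|^2\pm|bz|^4+|bz|^6$, and choose $b>0$ so that each component has variance $c_\alpha$. Let $U$ be redrawn independently from this law at the times of a Poisson process of rate $\sigma_\alpha$. Then $U$ is reversible, and its covariance is $c_\alpha e^{-\sigma_\alpha|t-t'|}I$. Construct an independent $U'$ in the same way from a Gaussian law, with parameters $c_\beta,\sigma_\beta$. Put $O_\alpha(t)=t^{-\alpha/2}U(\ln t)$ and $O_\beta(t)=t^{-\beta/2}U'(\ln t)$. Rotation by $\pi$ preserves the joint law and changes the sign of every three-point function, so these vanish.
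\end{proof}

\begin{remark}
For $\sigma_\alpha\ne\sigma_\beta$, the right side of \eqref{eq:FJ} has the same positive value in both examples. The freedom to prescribe a marginal law and an exponential covariance separately is well known, also for diffusions \cite{BSS}.
\end{remark}

From now on we remove the power-law envelope and use the clock in which the dynamics at fixed parameter is autonomous.

\section{The Order Parameter and Its Observation}
\subsection{Systems and sensors}
Consider the It\^o equation in $\R^N$ and the scalar signal
\begin{equation}\label{eq:sde}
dX=f(X,\sigma(t))\,dt+\sqrt{2\eta}\;G(X,\sigma(t))\,dW,\qquad Y(t)=h(X(t),\sigma(t)).
\end{equation}
The functions $f,G,h$ are smooth, fixed, and unknown to the observer. We assume $f(0,\sigma)=0$ and $h(0,\sigma)=0$; a constant offset in $h$ would change nothing. The control parameter is measured by the decay rate $\sigma$ of the critical mode. Write $A(\sigma)=\partial_xf(0,\sigma)$.

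\begin{definition}[Observable tipping point]\label{def:tip}
The system has an observable tipping point of dimension $m$ at $\sigma=0$ if the following hold.
\begin{enumerate}
\item For $m=1$ (pitchfork), $A(\sigma)$ has the simple eigenvalue $-\sigma$, and $\mathbf p\cdot\partial_x^2f(0,0)[\mathbf q,\mathbf q]=0$ for the left and right null vectors $\mathbf p,\mathbf q$ of $A(0)$. For $m=2$ (Hopf), $A(\sigma)$ has simple eigenvalues $-\sigma\pm i\omega(\sigma)$ with $\omega(0)>0$.
\item All other eigenvalues of $A(0)$ have negative real part.
\item The functional $\partial_xh(0,0)$ does not vanish on the critical eigenspace, and the spectral projection of $G(0,0)$ onto that space is nonzero.
\end{enumerate}
\end{definition}

For $m=2$ we identify $\R^2$ with $\mathbb C$. For $m=1$ we set $\omega=0$. Choose linear coordinates $(z_1,w)\in\R^m\times\R^{N-m}$, smooth in $\sigma$, in which
\[
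A(z_1,w)=\big((-\sigma+i\omega)z_1,\;B(\sigma)w\big),\qquad \partial_xh(0,\sigma)x=\re z_1+\ell(\sigma)w .
\]
The second identity fixes the unit of $z_1$ as that of the sensor. Moving a constant from $G$ into $\eta$, we arrange that the $z_1$-rows $G_c$ of $G(0,0)$ satisfy $\tr G_cG_c^\top=m$. Thus $\eta$ is the noise intensity per critical direction.

\subsection{The normal form}
For a polynomial $P$ put $\cA P=\nabla P\cdot Ax$. On homogeneous polynomials of degree $k$, this operator preserves the subspace of those that vanish at $w=0$. Its eigenvalues there are sums of $k$ eigenvalues of $A$, at least one belonging to $B$, so they have negative real part at $\sigma=0$. The remaining monomials are eigenvectors:
\begin{equation}\label{eq:spec}
\cA\,z_1^j\bar z_1^{\,l}=\big(-(j+l)\sigma+i(j-l)\omega\big)\,z_1^j\bar z_1^{\,l}.
\end{equation}
We need the following version of the Poincar\'e normal form, valid also off the center manifold.

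\begin{lemma}[Order parameter]\label{lem:nf}
There are a polynomial $z=z_1+z_2+z_3$ in $x$, with $z_k$ homogeneous of degree $k$, and a number $c$, both smooth in $\sigma$ near $0$, such that
\begin{equation}\label{eq:nf}
\nabla z\cdot f=(-\sigma+i\omega)z-c\,|z|^2z+O(|x|^4).
\end{equation}
\end{lemma}
\begin{proof}
Put $\mu=-\sigma+i\omega$. Let $f_k$ be the part of $f$ of degree $k$ and $f_k^c$ its $z_1$-component. We must solve
\[
(\cA-\mu)z_2=-f_2^c,\qquad (\cA-\mu)z_3+c|z_1|^2z_1=-f_3^c-\nabla z_2\cdot f_2 .
\]
By \eqref{eq:spec}, the operator $\cA-\mu$ is invertible at $\sigma=0$ in degrees two and three, except on $|z_1|^2z_1$ and, if $m=1$, on $z_1^2$. The first component determines $c$. On the second the eigenvalue is $-\sigma$, and the corresponding coefficient of $f_2^c$ vanishes at $\sigma=0$ by Definition \ref{def:tip}. Their quotient is smooth.
\end{proof}

\begin{definition}[Landau quartic coefficient]
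$a_4=\re c(0)$.
\end{definition}

On the center manifold, $z$ is a coordinate, and the noiseless amplitude $r=|z|$ obeys $\dot r=-\partial_r(\sigma r^2/2+a_4r^4/4)+O(r^4)$. The pitchfork and Hopf theorems \cite{GH,Kuz} then give the usual alternative. If $a_4>0$, a stable branch of amplitude $\sim\sqrt{-\sigma/a_4}$ grows from the origin for $\sigma<0$, and the transition is \emph{continuous}. If $a_4<0$, the branch is unstable and lies in $\sigma>0$, a fixed neighborhood of the origin contains no attractor for small $\sigma\le0$, and the transition is \emph{discontinuous}. We call $a_4=0$ \emph{tricritical}.

\subsection{Records}
We observe $Y$ on $[0,T]$ while $\sigma(t)$, a deterministic $C^1$ function, stays of some order $\sigma_*>0$. Define
\[
\tau=\sigma_*t,\qquad s(\tau)=\frac{\sigma(t)}{\sigma_*},\qquad n=\sigma_*T,\qquad \rho=\sqrt{\frac{\eta}{\sigma_*}},\qquad \delta=\frac{\eta}{\sigma_*^2}.
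\]
Here $n$ counts coherence times, $\rho$ is the size of the fluctuations, and $\delta$ is the relative strength of the cubic term. Note that $\rho^2=\sigma_*\delta$.

\begin{definition}[Admissible records]\label{def:adm}
A sequence of records is admissible if $|X(0)|/\rho$ is bounded in probability, if $R^{-1}\le s\le R$ and $|s'|\le\kappa/n$ for constants $R\ge1$ and $\kappa\ge0$, and if
\[
\sigma_*\to0,\qquad n\to\infty,\qquad \delta\ln n\to0 .
\]
\end{definition}

All limits are taken along such a sequence, with no further relation between the rates. The last condition makes the record short compared with the Kramers escape time. The case $\kappa=0$ is that of a fixed parameter.

\section{Preparatory Lemmas}
The map $x\mapsto(z,w)$ is a local diffeomorphism. Put $\xi=(u,v)=(z,w)/\rho$. It\^o's formula and \eqref{eq:nf} give, with $W$ now a Brownian motion in $\tau$,
\begin{equation}\label{eq:scaled}
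d\xi=\begin{pmatrix}(-s+i\omega/\sigma_*)u+\rho b-\delta c|u|^2u+r_u\\[2pt] \sigma_*^{-1}\big(Bv+\rho Q(\xi)+r_v\big)\end{pmatrix}d\tau+\sqrt2\,\tilde G(\rho\xi,\sigma)\,dW .
\end{equation}
The vector $b(\sigma)$ is the It\^o correction at the origin, $Q$ is a quadratic form smooth in $\sigma$, and $\tilde G$ is $G$ in the new coordinates. While $\rho|\xi|$ is small,
\begin{gather}
|r_u|\le C\big(\rho\delta|\xi|^4+\rho^2|\xi|+|\xi|/n\big),\qquad |r_v|\le C\big(\rho^2|\xi|^3+\sigma_*|\xi|/n\big),\label{eq:rem}\\
\tilde G\tilde G^\top=S_0+\rho S_1(\xi)+O(\rho^2|\xi|^2),\label{eq:diff}
\end{gather}
with $S_1$ linear in $\xi$. The terms in $1/n$ come from the dependence of the coordinates on $\sigma(t)$. Let $\cL$ be the generator of \eqref{eq:scaled}. Constants may depend on the system and on $R,\kappa$.

\subsection{Absence of premature tipping}
Let $\Pi>0$ solve $B(0)^\top\Pi+\Pi B(0)=-2I$, and set $V=|u|^2+v^\top\Pi v$.

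\begin{lemma}[Confinement]\label{lem:conf}
There are $\theta,C>0$ such that the following holds whenever $\sigma_*$, $1/n$ and $\delta\ln n$ are small enough. Let $\vartheta$ be the first time at which $e^{\theta V}\ge n^2$. For a starting point with $e^{\theta V(\xi_0)}<n^2$ and for $\tau\le n$,
\[
\E\big[1_{\tau<\vartheta}\,e^{\theta V(\xi_\tau)}\big]\le e^{-\tau}e^{\theta V(\xi_0)}+C,\qquad
\Pp(\vartheta\le n)\le n^{-2}\big(e^{\theta V(\xi_0)}+Cn\big).
\]
\end{lemma}
\begin{proof}
Work in the region $\delta|\xi|^2\le c_0$, where $\rho^2|\xi|^2\le c_0\sigma_*$ is small. The rotation term does not change $|u|$, so
\[
\cL V\le-2s|u|^2+\sigma_*^{-1}\big(-|v|^2+C\rho|v||\xi|^2\big)+C\big(\delta|\xi|^4+|\xi|^2/n+1\big).
\]
By Young's inequality the middle term is at most $-|v|^2/(2\sigma_*)+C\delta|\xi|^4$. For small $c_0$ we obtain $\cL V\le C_1-c_1V$ and $|\tilde G^\top\nabla V|^2\le C_1V$, with $c_1>0$. With $\theta=c_1/(2C_1)$,
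\[
\cL e^{\theta V}\le\theta e^{\theta V}(C_1-c_1V/2)\le C-e^{\theta V}.
\]
The set $\{e^{\theta V}\le n^2\}$ lies in our region once $\delta\ln n$ is small. Dynkin's formula for $e^{\tau}e^{\theta V}$, stopped at $\vartheta$, gives the first bound. The same formula for $e^{\theta V}$, with Markov's inequality, gives the second.
\end{proof}

In proving limits in probability or in law we may assume that $|\xi_0|$ is bounded, since this requires changing $X(0)$ only on an event of arbitrarily small probability. Then $\Omega=\{\vartheta>n\}$ has probability tending to one, and on it
\begin{equation}\label{eq:sup}
\sup|\xi|^2\le C\ln n,\qquad \sup|X|^2\le C\sigma_*\delta\ln n\to0 .
\end{equation}
We write $F=\cO(r)$ if $\|1_\Omega F\|_{L^p}\le C_pr$ for every finite $p$. Such bounds can be multiplied, by H\"older's inequality, and averaged, by Minkowski's. Lemma \ref{lem:conf} gives $|\xi_\tau|=\cO(1)$ uniformly in $\tau$.

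\subsection{The Poisson equation}
Call a polynomial in $\xi$ \emph{regular} if its degree is fixed and its coefficients are smooth functions of $(\sigma,s)$, up to and including $\sigma=0$. Along a record these coefficients are bounded and have $\tau$-derivatives $O(\kappa/n)$. The number $\sigma_*=\sigma/s$ is itself such a coefficient.

Let $\cL_0=\sigma_*^{-1}\cA+S_0:\nabla^2$ be the linearized generator at frozen $\sigma$, with $\cA$ now acting in $\xi$. Its invariant law is Gaussian, with covariance determined by $A\Sigma+\Sigma A^\top=-2\sigma_*S_0$. We denote expectation in this law by $\langle\cdot\rangle$.

The map $S\mapsto AS+SA^\top$ has the eigenvector $E=\mathrm{diag}(I_m,0)$, with eigenvalue $-2\sigma$. It preserves the symmetric matrices with traceless $uu$-block, and is invertible on them at $\sigma=0$. Hence $\Sigma$ is regular and, by our normalization of $G$,
\begin{equation}\label{eq:Sigma}
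\Sigma=s^{-1}E+O(\sigma_*).
\end{equation}

Let $\cW=\exp(-\frac12\Sigma:\nabla^2)$ denote Wick ordering. Every regular $P$ can be written as $\langle P\rangle+\sum_{k\ge1}\cW P_k$, with $P_k$ regular and homogeneous of degree $k$. The \emph{resonant part} $P_k^{\rm r}$ is the term of $P_k$ proportional to $u^k$ if $m=1$, and to $(u\bar u)^{k/2}$ if $m=2$. In the latter case it is zero for odd $k$.

\begin{lemma}[Uniform solvability]\label{lem:poisson}
For regular $P$, the equation $\cL_0\psi=\langle P\rangle-P$ has a solution
\begin{equation}\label{eq:psi}
\psi=\psi^c(u)+\sigma_*\psi^f(u,v),\qquad \psi^c=\sum_{k\ge1}\frac{\cW P_k^{\rm r}}{ks},
\end{equation}
with $\psi^c,\psi^f$ regular. If $P$ is even in $\xi$, so are $\psi^c$ and $\psi^f$.
\end{lemma}
\begin{proof}
We have $\cL_0\cW=\sigma_*^{-1}\cW\cA$. Indeed, $\cW e^{\lambda\cdot\xi}=e^{\lambda\cdot\xi-\lambda\cdot\Sigma\lambda/2}$, and the two sides applied to $e^{\lambda\cdot\xi}$ multiply this function by $\sigma_*^{-1}\lambda\cdot A\xi+\lambda\cdot S_0\lambda$ and by $\sigma_*^{-1}\lambda\cdot A(\xi-\Sigma\lambda)$. These agree by the equation for $\Sigma$. So $\psi=-\sigma_*\sum_k\cW\cA^{-1}P_k$ is a solution. By \eqref{eq:spec}, $\cA$ acts on the resonant term as $-k\sigma$, and it is invertible at $\sigma=0$ on the span of the other monomials. This gives \eqref{eq:psi}. Finally, $\cW$ preserves parity and maps polynomials in $u$ to polynomials in $u$.
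\end{proof}

The factor $\sigma_*$ in \eqref{eq:psi} cancels the large factor $\sigma_*^{-1}$ in the drift of the stable modes. This is what makes the next estimate uniform.

\subsection{Time averages}
Let $I\subset[0,n]$ be an interval of length $L\ge1$, and let a bar denote the time average over $I$ along the path. Given $P$ and its solution $\psi$, define
\[
\cM_I=\sqrt2\int_I1_{\tau<\vartheta}\,\nabla\psi\cdot\tilde G\,dW,\qquad P^\sharp=-(c|u|^2u)\cdot\nabla_u\psi,\qquad e_L=L^{-1/2}+\rho+\delta,
\]
where the dot is the real scalar product.

\begin{lemma}[Averaging]\label{lem:avg}
For regular $P$ the following hold uniformly in $I$.
\begin{enumerate}
\item If $g$ is deterministic, $|g|\le g_0$ and $|g'|\le g_0/L$, then $\overline{g\,(P-\langle P\rangle)}=\cO(g_0e_L)$.
\item If $P$ is even, then $\overline{P-\langle P\rangle}=L^{-1}\cM_I+\delta\,\overline{\langle P^\sharp\rangle}+\cO(e_L^2)$.
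\end{enumerate}
\end{lemma}
\begin{proof}
Since $\nabla_v\psi=\sigma_*\nabla_v\psi^f$, equations \eqref{eq:scaled}--\eqref{eq:diff} give, before time $\vartheta$ and for some $k$,
\[
(\partial_\tau+\cL)\psi=\langle P\rangle-P+\rho P^\flat+\delta P^\sharp+O\big((\rho^2+\rho\delta+n^{-1})(1+|\xi|)^k\big),
\]
where $P^\flat=b\cdot\nabla_u\psi+Q\cdot\nabla_v\psi^f+S_1:\nabla^2\psi$ is regular. Apply It\^o's formula on any subinterval $I'\subset I$. The boundary terms are $\cO(1)$ and $L\le n$, so on $\Omega$
\begin{equation}\label{eq:ito}
\int_{I'}(P-\langle P\rangle)\,d\tau=\cM_{I'}+\int_{I'}(\rho P^\flat+\delta P^\sharp)\,d\tau+\cO(Le_L^2).
\end{equation}
The Burkholder--Davis--Gundy inequality and Lemma \ref{lem:conf} give $\cM_{I'}=\cO(L^{1/2})$. The left side of \eqref{eq:ito} is therefore $\cO(Le_L)$, and integration by parts against $g$ proves the first claim.

If $P$ is even, then $P^\flat$ is odd, so $\langle P^\flat\rangle=0$. The first claim, applied to $P^\flat$ and $P^\sharp$, gives $\overline{P^\flat}=\cO(e_L)$ and $\overline{P^\sharp}=\overline{\langle P^\sharp\rangle}+\cO(e_L)$. Substituting into \eqref{eq:ito} with $I'=I$ proves the second.
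\end{proof}

\section{Classification of Tipping Points}
\subsection{The cumulant ratio}
Divide the record into $M$ blocks of equal length. Let $\mu_{k,j}$ be the time average over block $j$ of the $k$th power of the deviation of $Y$ from its block mean. Put $k_{2,j}=\mu_{2,j}$ and $k_{4,j}=\mu_{4,j}-3\mu_{2,j}^2$.

\begin{definition}[Empirical quartic coefficient]
With the convention $0/0=0$,
\begin{equation}\label{eq:ahat}
\hat a_4=-\frac{\eta}{6}\,\frac{\sum_{j=1}^Mk_{4,j}/k_{2,j}}{\sum_{j=1}^Mk_{2,j}^3},\qquad
\cJ=c_m\,\eta^2\int_0^T\frac{dt}{\sigma(t)^3},\qquad c_m=m(m+2).
\end{equation}
If the solution explodes before time $T$, set $\hat a_4=0$.
\end{definition}

The sign of $\hat a_4$ is computed from the record and $M$ alone. We require
\begin{equation}\label{eq:M}
M=o(n^{1/2}),\qquad \kappa/M=o(n^{-1/4}).
\end{equation}
The choice $M\asymp n^{1/3}$ always qualifies, and $M=1$ qualifies at fixed parameter.

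\subsection{Reduction to a single polynomial}
In scaled variables the signal is
\begin{equation}\label{eq:sensor}
Y/\rho=y+\rho\,q(\xi)+O(\rho^2|\xi|^3),\qquad y=\re u+\ell v,
\end{equation}
with $q$ a regular quadratic form. By \eqref{eq:Sigma}, $\nu=\langle y^2\rangle=s^{-1}+O(\sigma_*)$. Define Hermite polynomials by $e^{\lambda y-\lambda^2\nu/2}=\sum_kH_k(y;\nu)\lambda^k/k!$, and put
\[
P_*=\frac{H_4(y;\nu)}{\nu},\qquad \Theta=\frac1n\int_0^n\frac{d\tau}{s^3}.
\]
In this notation $\cJ=c_mn\delta^2\Theta$.

\begin{proposition}[Linearization of the ratio]\label{prop:lin}
For admissible records and $M$ as in \eqref{eq:M},
\[
\frac1{M\rho^2}\sum_j\frac{k_{4,j}}{k_{2,j}}=\frac1n\int_0^nP_*\,d\tau+o_P(\delta+n^{-1/2}),\qquad
\frac1{M\rho^6}\sum_jk_{2,j}^3=\Theta+o_P(1).
\]
\end{proposition}
\begin{proof}
Let $L=n/M$ and $e=e_L+\kappa/M$. From \eqref{eq:M}, $\rho^2=\sigma_*\delta$ and admissibility,
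\begin{equation}\label{eq:e}
e^2=o(\delta+n^{-1/2}),\qquad e^2\ln n\to0 .
\end{equation}
Fix a block and drop its index. Let $\nu_0$ be the value of $\nu$ at its start, so that $\nu-\nu_0=O(\kappa/M)$ on the block. Put $h_k=\overline{H_k(Y/\rho;\nu_0)}$. Since $\langle H_k(y;\nu)\rangle=0$, equation \eqref{eq:sensor} and Lemma \ref{lem:avg}(1) give
\[
\Delta:=|h_1|+|h_2|+|h_3|+|h_4|=\cO(e).
\]
For $k=4$ we expand one order further:
\[
H_4(Y/\rho;\nu_0)=H_4(y;\nu)+6(\nu-\nu_0)H_2(y;\nu)+4\rho\,q\,H_3(y;\nu)+\cO(e^2).
\]
Both $H_2$ and the odd polynomial $qH_3$ have Gaussian mean zero. By Lemma \ref{lem:avg}(1), with weights $\nu-\nu_0$ and $\rho$, the two middle terms average to $\cO(e^2)$. One more application, with weight $\nu_0^{-1}-\nu^{-1}$, gives
\begin{equation}\label{eq:h4}
h_4/\nu_0=\overline{P_*}+\cO(e^2).
\end{equation}

Taking the logarithm of the averaged generating function gives the exact identities
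\[
\rho^{-2}k_2=\nu_0+h_2-h_1^2,\qquad \rho^{-4}k_4=h_4-4h_1h_3-3h_2^2+12h_1^2h_2-6h_1^4 .
\]
If $\Delta$ is below a small constant, they imply $|\rho^{-2}k_4/k_2-h_4/\nu_0|\le C\Delta^2$. Otherwise we use $|k_4|\le4k_2\sup|Y-\overline Y|^2$, which with \eqref{eq:sup} bounds $\rho^{-2}|k_4/k_2|$ by $C\ln n$ on $\Omega$. In both cases
\[
\big|\rho^{-2}k_4/k_2-h_4/\nu_0\big|\le C(\Delta^2+\Delta^4\ln n)=\cO(e^2).
\]
Combine this with \eqref{eq:h4}, average over the blocks, and use \eqref{eq:e}. This proves the first formula. The second follows from $\rho^{-2}k_2=\nu_0+\cO(e)$ and the fact that $\nu_0=s^{-1}+O(\sigma_*+\kappa/M)$ throughout the block.
\end{proof}

\subsection{Main theorem}
\begin{theorem}[Classification from one signal]\label{thm:main}
Let \eqref{eq:sde} have an observable tipping point of dimension $m$. For admissible records and $M$ as in \eqref{eq:M}, the system does not tip during the record, in the sense that $\sup_{t\le T}|X(t)|\to0$ in probability. Moreover,
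\begin{equation}\label{eq:main}
\hat a_4=a_4+\cJ^{-1/2}Z+o_P\big(1+\cJ^{-1/2}\big),
\end{equation}
where $Z$ does not depend on $M$ and converges in law to a standard normal variable. In particular:
\begin{enumerate}
\item \textbf{(Formula for $a_4$).} If $\cJ\to\infty$, then $\hat a_4\to a_4$ in probability. At fixed parameter, with $M=1$, this reads $a_4=-\lim\eta\,k_4/(6k_2^4)$.
\item \textbf{(Continuous or discontinuous).} Suppose $a_4\neq0$ and $\cJ\to J\in[0,\infty]$. Declare the transition continuous if $\sum_jk_{4,j}/k_{2,j}<0$, and discontinuous otherwise. The probability of error tends to $\Phi(-|a_4|\sqrt J)$.
\item \textbf{(Tricritical).} If $a_4=0$ and $\cJ$ is bounded, then $\sqrt{\cJ}\,\hat a_4$ is asymptotically standard normal.
\end{enumerate}
\end{theorem}
\begin{proof}
The first assertion is \eqref{eq:sup}. For the rest we apply Lemma \ref{lem:avg}(2) to $P_*=\cW(y^4/\nu)$ on $I=[0,n]$.

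\textbf{The Poisson solution.} The resonant part of $y^4$ is $\chi|u|^4$, with $\chi=1$ for $m=1$ and $\chi=3/8$ for $m=2$. In both cases $\chi=3/c_m$. By \eqref{eq:Sigma} and \eqref{eq:psi}, up to polynomials with coefficients $O(\sigma_*)$,
\[
\psi=\frac\chi4\Big(|u|^4-\frac{2(m+2)}{s}|u|^2+\frac{c_m}{s^2}\Big),\qquad
\nabla\psi=(\chi U,0),\qquad U=\Big(|u|^2-\frac{m+2}{s}\Big)u .
\]
For $u\sim N(0,s^{-1}I_m)$, the means of $|u|^2,|u|^4,|u|^6$ are $m/s$, $c_m/s^2$ and $(m+4)c_m/s^3$. Hence, up to $O(\sigma_*)$,
\begin{equation}\label{eq:gauss}
\langle|u|^2u\cdot U\rangle=\langle|U|^2\rangle=\frac{2c_m}{s^3},\qquad \langle UU^\top\rangle=\frac{2c_m}{ms^3}I_m .
\end{equation}

\textbf{The signal.} The imaginary part of $c$ does not contribute, since $iu$ is orthogonal to $U$. Thus
\[
\langle P_*^\sharp\rangle=-a_4\chi\,\frac{2c_m}{s^3}+O(\sigma_*)=-\frac{6a_4}{s^3}+O(\sigma_*).
\]

\textbf{The fluctuation.} On $\Omega$ the quadratic variation of $\cM=\cM_{[0,n]}$ is $2\int_0^n|\tilde G^\top\nabla\psi|^2d\tau$. By \eqref{eq:diff}, Lemma \ref{lem:avg}(1), \eqref{eq:gauss} and $\tr G_cG_c^\top=m$,
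\[
n^{-1}[\cM]=4\chi^2c_m\Theta+o_P(1)=36\,\Theta/c_m+o_P(1).
\]
Put $Z=-\cM/\sqrt{36n\Theta/c_m}$. This is the terminal value of a continuous martingale whose quadratic variation tends to $1$ in probability. By the Dambis--Dubins--Schwarz theorem \cite{RY} it is a Brownian motion evaluated at that variation, so it converges in law to $N(0,1)$.

\textbf{Assembly.} Proposition \ref{prop:lin} and Lemma \ref{lem:avg}(2) now give
\[
\frac1{M\rho^2}\sum_j\frac{k_{4,j}}{k_{2,j}}=-6a_4\delta\Theta-6\sqrt{\frac{\Theta}{c_mn}}\;Z+o_P(\delta+n^{-1/2}).
\]
Since $\eta/\rho^4=1/\delta$, we obtain $\hat a_4$ by dividing this by $-6\delta(\Theta+o_P(1))$. With $\cJ=c_mn\delta^2\Theta$ the result is \eqref{eq:main}, from which the three cases follow.
\end{proof}

\begin{remark}[Choosing $M$ from the data]
Suppose that noise enters the sensor directly, $\partial_xh(0,0)G(0,0)\ne0$. On $\Omega$ the quadratic variation of $Y$ is then of order $\eta T$. By Lemma \ref{lem:avg}, the variance of the whole record is of order $\rho^2$. Their ratio $\hat n$ is therefore within a constant factor of $n$, with probability tending to one. The power of two nearest to $\hat n^{1/3}$ then lies among boundedly many deterministic values satisfying \eqref{eq:M}. Since $Z$ is the same for all of them, the theorem holds for this random $M$, and the test needs no input besides the record.
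\end{remark}

\begin{remark}[$U(1)$ symmetry]
Suppose \eqref{eq:sde} is equivariant under a linear phase symmetry that acts with charge one on the critical plane and on a complex signal $Y$. Passing to a rotating frame shifts $\omega$ by any chosen $\omega_0$ and leaves $a_4$ and the real parts of the eigenvalues unchanged. The theorem therefore applies to $\re(e^{i\omega_0t}Y)$ even when the critical pair has $\omega(0)=0$.
\end{remark}

\section{Optimal Early Warning}
\subsection{No diagnostic does better}
For $a>0$ consider the two systems in $\R^m$ given by
\begin{equation}\label{eq:pair}
f_\pm(z,\sigma)=(-\sigma+i\omega)z\mp a\,\frac{|z|^2z}{1+|z|^2},\qquad G=I,\qquad h=\re z,
\end{equation}
with constant $\omega$, started at $0$. They have $a_4=\pm a$. A \emph{test} is any rule, possibly randomized, that chooses between them from the full path of $z$. An observer does not know the distance to the transition exactly, and we express this by allowing the two protocols to differ by a vanishing relative amount.

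\begin{theorem}[Minimax optimality]\label{thm:lower}
Let $\eta,T,\sigma(\cdot)$ be admissible, with $\cJ\to J<\infty$. Drive the systems \eqref{eq:pair} by
\begin{equation}\label{eq:spm}
\sigma_\pm(t)=\sigma(t)\mp(m+2)\,a\eta/\sigma(t).
\end{equation}
Both protocols are admissible, have the same limit $J$, and satisfy $\sigma_\pm/\sigma\to1$ uniformly. For every sequence of tests, the larger of the two error probabilities has lower limit at least $\Phi(-a\sqrt J)$.
\end{theorem}
\begin{proof}
The scaled protocols are $s\mp(m+2)a\delta/s$, which proves the first statement. Let $\Pp_\pm$ be the two path laws, and let $\Pp_0$ be the law of the linear system ($a=0$) driven by $\sigma$. In scaled variables the drift under $\Pp_\pm$ differs from that under $\Pp_0$ by $\mp a\delta\tilde U$, where $\tilde U=U+O(\rho^2|u|^5)$. All three drifts are globally Lipschitz, so Girsanov's theorem \cite{RY} gives
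\[
\frac{d\Pp_\pm}{d\Pp_0}=\exp\big(\mp\cN-\tfrac12[\cN]\big),\qquad \cN=\frac{a\delta}{\sqrt2}\int_0^n\tilde U\cdot dW .
\]
Under $\Pp_0$, Lemma \ref{lem:avg}(1) and \eqref{eq:gauss} give $[\cN]=a^2\delta^2n\,(c_m\Theta+o_P(1))\to a^2J$. Hence $\cN$ converges in law to $N(0,a^2J)$. The sum of the two error probabilities of any test is at least
\[
\E_0\min\Big(\frac{d\Pp_+}{d\Pp_0},\frac{d\Pp_-}{d\Pp_0}\Big)=\E_0\,e^{-|\cN|-[\cN]/2}.
\]
The integrand is a bounded continuous function of $(\cN,[\cN])$. The expectation thus tends to $2(2\pi)^{-1/2}\int_0^\infty e^{-(x+a\sqrt J)^2/2}dx=2\Phi(-a\sqrt J)$.
\end{proof}

So a test that knows both candidate models and sees their full state cannot beat the error that \eqref{eq:ahat} attains, from one channel, for every system in Definition \ref{def:tip} with $|a_4|=a$.

\subsection{Warning time}
We now follow the system from a fixed distance. By a \emph{ramp} of speed $\eps$ we mean that $X(0)=0$, that $\sigma(0)$ tends to a sufficiently small constant $\sigma_0>0$, and that $\dot\sigma=-\eps(1+o(1))$ uniformly during the observation.

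\begin{lemma}[Ramps give admissible records]\label{lem:ramp}
Suppose $\sigma_1\to0$, $\sigma_1^2/\eps\to\infty$ and $(\eta/\sigma_1^2)\ln(\sigma_1^2/\eps)\to0$. Along a ramp down to $\sigma_1$, we have $\sup|X|\to0$ in probability. For fixed $R>1$, the part on which $R\sigma_1\ge\sigma\ge\sigma_1$ is an admissible record, with
\begin{equation}\label{eq:Jramp}
\cJ=\frac{c_m\eta^2}{2\eps\sigma_1^2}\,\big(1-R^{-2}+o(1)\big).
\end{equation}
\end{lemma}
\begin{proof}
Formula \eqref{eq:Jramp} is a direct integration, and only the history before the record needs attention. Cut it at the levels $\sigma=2^kR\sigma_1$, $k\ge0$, lengthening the earliest piece so that $\sigma$ falls by a factor between $2$ and $4$ on each piece. On the piece ending at level $k$, take that level as $\sigma_*$. Then $n_k\asymp4^k\sigma_1^2/\eps$ and $\delta_k\asymp4^{-k}\eta/\sigma_1^2$, so Lemma \ref{lem:conf} applies to all pieces with the same constants.

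At each cut the change of $\rho$ halves $V$. A surviving path therefore starts piece $k$ with $e^{\theta V}<n_{k+1}<n_k^2$. By induction, the first bound of Lemma \ref{lem:conf} keeps the expectation of $e^{\theta V}$ over surviving paths below a fixed constant at all cuts. The second then bounds the total exit probability by $C\sum_kn_k^{-1}\to0$. This gives tightness of $|X|/\rho$ at the start of the record, and \eqref{eq:sup} bounds $X$ on every piece.
\end{proof}

\begin{theorem}[Optimal warning time]\label{thm:warn}
Let $\eta\to0$ and $\eta^2\ll\eps\ll\eta$. Let $a=|a_4|>0$, fix $\gamma>0$, and set
\begin{equation}\label{eq:Tw}
T_w=\sqrt{\frac{m(m+2)}{2}}\;\frac{a\,\eta}{\gamma\,\eps^{3/2}} .
\end{equation}
Stop observing a ramp at a deterministic time at which $\sigma=\eps T_w(1+o(1))$, that is, with lead time $T_w$.
\begin{enumerate}
\item Applied to the final stretch on which $\sigma$ falls by a factor $R$, the cumulant test has limiting error $\Phi(-\gamma\sqrt{1-R^{-2}})$. This tends to $\Phi(-\gamma)$ as $R\to\infty$.
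\item There are two such ramps for the systems \eqref{eq:pair}, with a common stopping time, for which every test based on the entire history has worst-case error at least $\Phi(-\gamma)-o(1)$.
\end{enumerate}
\end{theorem}
\begin{proof}
The final level satisfies $\sigma_1\asymp\eta/\sqrt\eps\to0$. Also $\sigma_1^2/\eps\asymp(\eta/\eps)^2$ and $\eta/\sigma_1^2\asymp\eps/\eta$. So Lemma \ref{lem:ramp} applies, and $a^2\cJ\to\gamma^2(1-R^{-2})$. Theorem \ref{thm:main} gives the first claim.

For the second, take $\sigma(t)=\sigma_0-\eps t$ and use \eqref{eq:spm} over the whole history. These protocols are ramps, because $\eta/\sigma_1^2\to0$. In the proof of Theorem \ref{thm:lower}, the final stretch contributes $\gamma^2(1-R^{-2})+o_P(1)$ to $[\cN]$. Under $\Pp_0$ the components of $z(t)$ are independent centered Gaussians of variance
\begin{equation}\label{eq:var}
2\eta\int_0^te^{-2\sigma(t)r-\eps r^2}dr\le\eta\min\big(1/\sigma(t),\sqrt{\pi/\eps}\big).
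\end{equation}
The earlier history therefore contributes at most $Ca^2\eta^2\int_{\sigma\ge R\sigma_1}\sigma^{-3}dt\le C'\gamma^2R^{-2}$ in expectation, with $C'$ independent of $R$. As $R$ is arbitrary, $[\cN]\to\gamma^2$ in probability, and the proof concludes as before.
\end{proof}

\subsection{A speed limit}
If the ramp is too fast, the transition arrives before enough information does.

\begin{theorem}[Speed limit]\label{thm:speed}
Let $\sigma(t)=\sigma_0-\eps t$ and $X(0)=0$, with $\sigma_0$ small and fixed.
\begin{enumerate}
\item Suppose $\eta\to0$, $\eps/\eta\to0$ and $\eta\ln(1/\eps)\to0$. There is a level $\sigma_1=\sigma_1(\eta,\eps)>0$ with the following property. For every observable tipping point with $a_4\ne0$, with probability tending to one, the system reaches $\sigma_1$ without tipping and the cumulant test on $2\sigma_1\ge\sigma\ge\sigma_1$ is correct.
\item For all $a,\eta,\eps>0$, every test between the systems \eqref{eq:pair}, given the ramp and the full path up to $\sigma=0$, has worst-case error at least
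\[
\tfrac12\Big(1-\sqrt{1-e^{-36\pi a^2\eta^2/\eps^2}}\Big).
\]
This stays away from $0$ if $\eta/\eps$ is bounded, and tends to $\frac12$ if $\eta/\eps\to0$.
\end{enumerate}
\end{theorem}
\begin{proof}
\textbf{Slow ramps.} Put $r=\eta/\eps$ and $d=\max(\eta,1/r)$. The hypotheses give $d\ln r\to0$. Choose $\delta=\sqrt{d/\ln r}$ and $\sigma_1=\sqrt{\eta/\delta}$. Then $\delta/d\to\infty$, so $\sigma_1\to0$. Also $n=\sigma_1^2/\eps=r/\delta\to\infty$ and $\delta\ln n=\sqrt{d\ln r}+\delta\ln(1/\delta)\to0$. Lemma \ref{lem:ramp} applies, with $\cJ\asymp r\delta\ge\delta/d\to\infty$. Theorem \ref{thm:main} gives the claim.

\textbf{Fast ramps.} Let $\Pp_0$ again be the law of the linear system, now with all three systems driven by the same ramp. By Girsanov's theorem and \eqref{eq:var}, the relative entropies satisfy
\begin{align*}
\mathrm{KL}(\Pp_0\|\Pp_\pm)&\le\frac{a^2}{4\eta}\int\E_0|z|^6dt
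\le\frac{(m+4)c_m\,a^2\eta^2}{4\eps}\int_0^\infty\min\big(\sigma^{-3},(\pi/\eps)^{3/2}\big)\,d\sigma\\
&=\frac{3\pi}{8}(m+4)c_m\frac{a^2\eta^2}{\eps^2}\le18\pi\frac{a^2\eta^2}{\eps^2}.
\end{align*}
One of the two verdicts has $\Pp_0$-probability at least $\frac12$. Let $p$ be its probability under the system for which it is wrong; we may assume $p\le\frac12$. By the data processing inequality, the relative entropy is at least that of $\mathrm{Bernoulli}(\frac12)$ with respect to $\mathrm{Bernoulli}(p)$, which is $-\frac12\ln(4p(1-p))$. Solving for $p$ gives the bound.
\end{proof}

\section{Physical Interpretation}
\subsection{Mixing with a hidden mode}
Let the measured variable $x$ be coupled to an unmeasured stable mode $w$:
\[
dx=(-\sigma x-bx^3+gxw)\,dt+\sqrt{2\eta}\,dW_1,\qquad dw=(-\lambda w+g'x^2)\,dt+\sqrt{2\eta}\,dW_2 .
\]
At $\sigma=0$ the center manifold is $w=g'x^2/\lambda+O(x^4)$, so $a_4=b-gg'/\lambda$. For a gradient system $g=2g'$, and mixing lowers $a_4$ by $g^2/(2\lambda)$. This is the mechanism that the last term of \eqref{eq:FJ} is meant to capture. Without detailed balance the correction can have either sign. Theorem \ref{thm:main} recovers the full coefficient $b-gg'/\lambda$ from $x$ alone, so the couplings need not be estimated.

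\subsection{Oscillatory onset in one channel}
Consider one channel of a system held near a Hopf point. The limiting error of the cumulant test is $\Phi(-\gamma)$ when
\[
T=\frac{\gamma^2\sigma^3}{8\,a_4^2\eta^2}.
\]
For a pitchfork, $8$ is replaced by $3$. Halving the distance to the transition thus shortens the required record eightfold. No phase reconstruction or filtering is needed. Since $G$ may be degenerate, Ornstein--Uhlenbeck forcing or measurement noise, with fixed correlation time and intensity proportional to $\eta$, can be included as further stable modes. Whether the EEG and ECG signals proposed in \cite{FJ} satisfy Definition \ref{def:tip} is an empirical question that we do not address.

\section{Discussion and Outlook}
\subsection{Relation to earlier diagnostics}
Using a fourth cumulant to study the order of a transition goes back to Binder and Landau \cite{Binder,BL}, and kurtosis has been used as a general warning indicator \cite{Biggs}. For a Gibbs density $\exp[-(\sigma x^2/2+a_4x^4/4)/\eta]$, the relation $k_4\approx-6a_4k_2^4/\eta$ is textbook first-order perturbation theory. What is new here is its proof along a single nonstationary path of a partially observed nonequilibrium system, with the exact error law and matching lower bounds.

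The regression of \cite{SKHB} is closely related to the case $M=1$. For scalar additive noise, It\^o's formula shows that the numerator of the continuous-time least-squares cubic coefficient is $\eta(\overline{Y^4}-3\overline{Y^2}^{\,2})$ plus boundary terms. Our results show that the four influences identified there (record length, proximity, noise and nonlinearity) act on the optimal error through the single number $a_4^2\cJ$. Koyama and Kobayashi \cite{KK} infer Hopf normal form representations from noisy oscillatory data. Boettiger and Hastings \cite{BH} used likelihood ratios to quantify the limits of detecting an approaching transition; Theorems \ref{thm:lower} and \ref{thm:speed} give limits for identifying its character.

\subsection{Connection to slow passage and diffusion statistics}
Berglund and Gentz \cite{BG} showed that noise of amplitude $\sqrt\eps$ is the scale at which the delay of a dynamic pitchfork bifurcation disappears. In our notation this is $\eta\asymp\eps$. Theorem \ref{thm:speed} shows that the same scale separates transitions whose character can be learned in advance from those whose character cannot.

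Our tools are classical. They are averaging by Poisson equations and martingales \cite{PSV}, the action of Ornstein--Uhlenbeck operators on polynomials \cite{MPP}, and Le Cam's comparison of nearby hypotheses, as developed for diffusions in \cite{Kut}.

\subsection{Open directions}
\noindent\textbf{Finite samples.}
The upper bounds are asymptotic, and assume continuous observation up to a deterministic time. Explicit remainders, discrete sampling and sequential stopping remain to be treated.

\noindent\textbf{Moving equilibria.}
We assumed that the resting state does not move during the ramp. Removing this assumption requires an analysis of detrending. Folds are outside Definition \ref{def:tip}.

\noindent\textbf{Tricritical points.}
When $a_4=0$, the character of the transition depends on $a_6$. We expect the sixth cumulant to determine it, but have not proved this.

\noindent\textbf{Extended systems.}
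The proofs use a spectral gap between the critical and stable modes. The optimal error when a continuum of modes softens is unknown to us.

\section*{Statements and Declarations}
\subsection*{Data Availability}
This work is analytical and involves no data or simulations.

\end{document}
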